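\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\FS}{\mathfrak S}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\II}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
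\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}

\title[Intermediate NLS and Calogero--Moser DNLS with infinite mass]{Infinite-mass theory and a sharp threshold for the intermediate NLS and the Calogero--Moser derivative NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hadama proved small-data global well-posedness and scattering results in $L^2(\R)$ for a class of equations containing the intermediate NLS (INLS) and the Calogero--Moser derivative NLS (CM-DNLS). We allow the unknown to have any number of components. Smallness of the mass is replaced by conditions on the eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of the Gram matrix of the data, and the mass $\sum\lambda_n$ may be infinite. The INLS with arbitrary parameters is globally well-posed if $(\lambda_n)\in\ell^\alpha$ for some $\alpha<2$ and $|\beta|\sum\lambda_n/n<2\pi$. For the focusing CM-DNLS this inequality implies scattering, and it is sharp: every square-summable sequence for which equality holds is realized by a solution that blows up in finite time. The defocusing CM-DNLS scatters with no size condition. For general symbols, only $\lambda_1$ has to be small. The proofs combine Schatten-class estimates for propagators with rough potentials and the triangular factorization of operators.
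\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
We consider
\begin{equation}\label{eq:NLS}
i\partial_tu+\partial_x^2u=(p(D)|u|^2)u+q|u|^2u,\qquad u=(u_j)_{j\ge1},\quad |u|^2=\sum_j|u_j|^2,
\end{equation}
where $u_j:\R\times\R\to\C$, $q\in\C$, and $p:\R\to\C$ satisfies
\begin{equation}\label{eq:p}
\operatorname*{ess\,sup}_{\xi\neq0}|p(\xi)/\xi|<\infty .
\end{equation}
We write $m=p+q$. The intermediate NLS (INLS) corresponds to
\begin{equation}\label{eq:INLS}
m(\xi)=\beta\xi(1+\coth h\xi)+\gamma,\qquad \beta,\gamma\in\R,\quad h\in(0,\infty],
\end{equation}
for which $q=\gamma+\beta/h$. The case $h=\infty$, $\gamma=0$ is the Calogero--Moser derivative NLS (CM-DNLS)
\begin{equation}\label{eq:CM}
i\partial_tu+\partial_x^2u=\beta\big((D+|D|)|u|^2\big)u .
\end{equation}
It is defocusing for $\beta>0$ and focusing for $\beta<0$.

For one component of sufficiently small mass, Hadama \cite[Theorems 1.1 and 1.3]{H} proved that \eqref{eq:NLS} is locally well-posed in $L^2(\R)$, that the solution is global if $m$ is real, and that it scatters if $q=0$. Our aim is to find what should replace the smallness of the mass when the number of components is arbitrary.

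Identify a sequence $\phi=(\phi_j)$ in $L^2(\R)$ with the operator $\ell^2\ni a\mapsto\sum a_j\phi_j$, and put
\[
\Gamma=\phi\phi^*=\sum_j|\phi_j\rangle\langle\phi_j| .
\]
The eigenvalues $\lambda_1(\phi)\ge\lambda_2(\phi)\ge\cdots\ge0$ of $\Gamma$ are the \emph{occupation numbers} of $\phi$. The nonzero ones are also the nonzero eigenvalues of the Gram matrix $\phi^*\phi$. For $1\le\alpha<\infty$, let $\CX^\alpha$ be the Schatten class $\FS^{2\alpha}(\ell^2,L^2)$, so that $\|\phi\|_{\CX^\alpha}^2=\|(\lambda_n)\|_{\ell^\alpha}$. The space $\CX^1=L^2(\R;\ell^2)$ consists of the data of finite mass. We call $\alpha$ \emph{admissible} if
\[
1\le\alpha<2,\qquad\text{or}\qquad \alpha=2\ \text{ and }\ q=0 .
\]
For an interval $I$, set $\CY(I)=L^2_t(I;\dot H^{-1/2}_x)$ and $\CZ(I)=L^2_t(I;\dot H^{1/2}_x)$. Solutions are understood in the sense of Definition \ref{def:sol}, which extends the definition in \cite{H}.

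\begin{theorem}[Global well-posedness for the INLS]\label{th:INLS}
Let $m$ be given by \eqref{eq:INLS} with arbitrary parameters, and let $\alpha$ be admissible. Assume that $\phi\in\CX^\alpha$ and
\begin{equation}\label{eq:thr}
|\beta|\sum_{n\ge1}\frac{\lambda_n(\phi)}{n}<2\pi .
\end{equation}
\begin{enumerate}[(i)]
\item (Existence and uniqueness) There is a unique solution $u\in C(\R;\CX^\alpha)$ of \eqref{eq:NLS} with $u(0)=\phi$.
\item (Lipschitz continuity) For every compact interval $I$, the map $\phi\mapsto(u,|u|^2)\in C(I;\CX^\alpha)\times\CZ(I)$ is locally Lipschitz.
\item (Uniform bounds) There is $C=C(\phi,\beta)$ such that $C^{-1}\lambda_n(\phi)\le\lambda_n(u(t))\le C\lambda_n(\phi)$ for all $n\ge1$ and $t\in\R$.
\end{enumerate}
\end{theorem}

For one component, \eqref{eq:thr} reads $|\beta|\|\phi\|_{L^2}^2<2\pi$. In general it does not bound the mass. For example, it allows $\lambda_n=cn^{-2/3}$ whenever $c|\beta|\zeta(5/3)<2\pi$. The next theorem shows that \eqref{eq:thr} is sharp for every shape of the sequence $(\lambda_n)$.

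\begin{theorem}[Scattering and blow-up for the CM-DNLS]\label{th:CM}
Consider \eqref{eq:CM} with $\beta\ne0$.
\begin{enumerate}[(i)]
\item (Scattering) Let $\phi\in\CX^2$. If $\beta<0$, assume \eqref{eq:thr}. Then there is a unique global solution, it satisfies $|u|^2\in\CZ(\R)$, and there are $\phi^\pm\in\CX^2$ such that
\begin{equation}\label{eq:scat}
\lim_{t\to\pm\infty}\sum_j\|u_j(t)-e^{it\partial_x^2}\phi_j^\pm\|_{L^2}^2=0 .
\end{equation}
\item (All finite exponents) Let $2<\alpha<\infty$. The solution map in (i) extends to a locally Lipschitz map into $C_b(\R;\CX^\alpha)$, defined on all of $\CX^\alpha$ if $\beta>0$ and on the subset \eqref{eq:thr} if $\beta<0$. For the extended map, $e^{-it\partial_x^2}u(t)$ converges in $\CX^\alpha$ as $t\to\pm\infty$.
\item (Sharpness) Let $\beta<0$ and $T>0$. Let $(\lambda_n)\in\ell^2$ be any nonincreasing nonnegative sequence with $|\beta|\sum\lambda_n/n=2\pi$. The datum
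\[
\phi_n(x)=\sqrt{\frac{\lambda_n}{\pi}}\;e^{-ix^2/4T}\,\frac{(x-i)^{n-1}}{(x+i)^n},\qquad n\ge1,
\]
has occupation numbers $\lambda_n$. Its solution has forward lifespan $T_+\in(0,T]$, and $\||u|^2\|_{\CZ([0,T_+))}=\infty$.
\end{enumerate}
\end{theorem}

Our third result covers the whole class \eqref{eq:p}. Its one-component case recovers the two theorems of \cite{H} quoted above.

\begin{theorem}[General symbols]\label{th:gen}
Assume \eqref{eq:p}, let $q\in\C$, let $\alpha$ be admissible, and let $R\ge1$ be arbitrary. There are $\ep,T>0$, depending only on $p,q,\alpha,R$, such that the following hold whenever $\|(\lambda_n(\phi))\|_{\ell^\alpha}\le R$ and $\lambda_1(\phi)\le\ep$.
\begin{enumerate}[(i)]
\item (Local well-posedness) There is a unique solution on $[-T,T]$, and $(u,|u|^2)$ is a locally Lipschitz function of $\phi$.
\item (Global well-posedness) The solution is global if
\begin{equation}\label{eq:sym}
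m(\xi)-\ov{m(-\xi)}=2\beta\xi\quad\text{for some }\beta\in\R .
\end{equation}
If $m$ is real and $\phi\in\CX^1$, the mass is conserved, and the solution is global when the mass is small.
\item (Scattering) If $q=0$, the solution is global, $|u|^2\in\CZ(\R)$, and \eqref{eq:scat} holds.
\end{enumerate}
\end{theorem}

\begin{remark}
The constant $\ep$ must depend on $R$, as one sees from Theorem \ref{th:CM} (iii) with many equal occupation numbers. For the class \eqref{eq:p} as a whole, the exponent $2$ is optimal in the sense of Remark \ref{rmk:opt}.
\end{remark}

\begin{remark}
Two questions are left open. We prove the sharpness of \eqref{eq:thr} only for the focusing CM-DNLS. Also, we remove \eqref{eq:thr} for $\beta>0$ only when $h=\infty$ and $\gamma=0$.
\end{remark}

\subsection{Comparison with related works}
\subsubsection{The intermediate NLS}
The closest work is \cite{H}. We take from it the notion of solution, the Dyson expansion for potentials in $\CY$, and the use of the density as the unknown. Chapouto, Forlano, and Laurens \cite{CFL} proved large-data local well-posedness in $H^s$ for $s>0$, and global well-posedness for small mass when $\gamma=0$. These results concern one component.

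\subsubsection{Calogero--Moser derivative NLS}
For one component and $\beta=-1$, the number $2\pi$ is the mass of the soliton. It is the threshold in the Hardy-space theories of G\'erard and Lenzmann \cite{GL} and of Killip, Laurens, and Vi\c{s}an \cite{KLV}. Scattering was proved by Chen \cite{Chen} for defocusing data in the Hardy space, and by Killip, Laurens, Murphy, and Vi\c{s}an \cite{KLMV} for small localized data in that space. Kim and Kwon \cite{KK} proved soliton resolution in $H^{1,1}$. Tian and Zhang \cite{TZ} studied it in the Hardy space under additional hypotheses.

With finitely many components, \eqref{eq:CM} is a special case of the matrix equation for which Sun \cite{Sun} obtained a Lax pair and an explicit formula in the Hardy class. All of these works assume finite mass. We need neither finite mass nor one-sided Fourier support, and we have not found the threshold \eqref{eq:thr} for systems in the literature.

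\subsubsection{Infinitely many particles}
Schatten classes are the usual setting for the Hartree equation with infinitely many particles; see \cite{LS,CHP}. The underlying Strichartz estimates for orthonormal functions, and Schatten bounds for wave operators with potentials in $L^a_tL^b_x$, are due to Frank, Lewin, Lieb, and Seiringer \cite{FLLS} and Frank and Sabin \cite{FS}. Here the potential loses a full derivative with respect to the density, and it need not be a function.

\subsection{Linear Schr\"odinger equations with rough potentials}
Let $S(t)=e^{it\partial_x^2}$. For $V\in\CY(I)$, let $S_V(t,s)$ be the propagator of $i\partial_tu+\partial_x^2u=Vu$. As in \cite{H}, it is the limit of the classical propagators of smooth approximations of $V$. Put $W_V(t,s)=S(-t)S_V(t,s)S(s)$. We omit $s$ when $s=0$. For $G$ of trace class, let $\CR_VG(t)$ be the density, that is, the diagonal of the kernel, of $S_V(t)GS_V(t)^*$. Thus $\CR_V\Gamma=|S_V\phi|^2$.

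\begin{theorem}[Schatten-class estimates]\label{th:lin}
Let $0\in I$, and let $V,V'\in\CY(I)$ be complex-valued with norms at most $R$.
\begin{enumerate}[(i)]
\item $W_V(t,s)-1$ is Hilbert--Schmidt. It is continuous in $\FS^2$ up to the endpoints of $I$, which may be infinite.
\item $\CR_V$ extends to a bounded map $\FS^2\to\CZ(I)$. For $G\in\FS^2$ and $2\le r<\infty$,
\begin{equation}\label{eq:dens}
\|\CR_0G\|_{\CZ(\R)}=2^{-1/2}\|G\|_2,\qquad
\|(\CR_V-\CR_{V'})G\|_{\CZ(I)}\le C_{r,R}\|V-V'\|_{\CY(I)}\|G\|_r .
\end{equation}
\end{enumerate}
\end{theorem}

The identity in \eqref{eq:dens} is the operator form of the Ozawa--Tsutsumi identity \cite{OT}; compare \cite{CHP}. The bilinear estimate of \cite{H} gives the difference bound with $r=1$.

\subsection{Notation}
We write $\|\cdot\|_r$ for the norm of the Schatten class $\FS^r$ and $\|\cdot\|$ for the operator norm. The Fourier transform is unitary, and $\langle\cdot,\cdot\rangle$ is antilinear in its first argument. Let $D=-i\partial_x$ and $\Pi_\pm=\II_{\pm D>0}$. We identify $\dot H^{\pm1/2}$ with $L^2(|\xi|^{\pm1}d\xi)$ and put $\CY_\pm=\Pi_\pm\CY$. Functions on a time interval are extended by zero.

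Let $\CL$ be the dense subspace of $\CY(\R)$ on which $\wh V(t,\xi)$ is bounded and compactly supported in $\R\times(\R\setminus\{0\})$. With $S[V](t)=S(-t)V(t)S(t)$ and $J=[s,t]$, define for potentials in $\CL$
\[
\CA(V)=\int_\R S[V](\tau)\,d\tau,\qquad
W^{(n)}_{V_1,\dots,V_n}(J)=(-i)^n\!\!\int_{t>t_1>\dots>t_n>s}\!\!S[V_1](t_1)\cdots S[V_n](t_n)\,dt_1\cdots dt_n .
\]
A map between real Banach spaces is \emph{uniformly smooth} if it is smooth and it and each of its derivatives are bounded on bounded sets, with bounds independent of the time interval.

\section{Formulation of the problem and proof strategy}

\subsection{Nonlinear problems}
Let $J$ be compact, $V\in\CY(J)$, and $Q\in L^1_t(J;L^\infty_x)$. Define $S_{V,Q}$ by
\[
S_{V,Q}(t,s)=S_V(t,s)-i\int_s^tS_V(t,\tau)Q(\tau)S_{V,Q}(\tau,s)\,d\tau .
\]
It is continuous in $(V,Q)$, and for $V\in\CL$ it is the classical propagator for $V+Q$. By approximation it has the evolution property, and $S_{V,Q}(t,s)^*=S_{\ov V,\ov Q}(s,t)$. On functions with spatial frequencies in a fixed bounded set, the $\CY(J)$ norm controls the $L^1_tL^\infty_x$ norm. Hence such an element of $\CY(J)$ can be moved between $V$ and $Q$ without changing $S_{V,Q}$. We use this freely.

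\begin{definition}\label{def:sol}
We call $u\in C(I;\CX^\alpha)$ a solution of \eqref{eq:NLS} if the following hold on each compact $J\subset I$. The series $\varrho=\sum_j|u_j|^2$ converges in $\CZ(J)$. If $q\ne0$, its spatial Fourier transform also converges in $L^1(J\times[-1,1])$. Finally,
\[
u(t)=S_{V,Q}(t,s)u(s),\qquad V=(m\II_{|\xi|>1})(D)\varrho,\quad Q=(m\II_{|\xi|\le1})(D)\varrho .
\]
\end{definition}

For $q=0$ the equation is simply $u(t)=S_{p(D)\varrho}(t,s)u(s)$. For one component, the Strichartz estimates of \cite[Theorem 1.10]{H} give $u\in L^4_t(J;L^\infty_x)$. They also allow the part of $q\varrho$ contained in $V$ to be moved into the Duhamel term, by approximation in $\CY\cap L^2_{t,x}$. The definition then agrees with \cite[Definition 2.1]{H}.

The substitution $u(t,x)\mapsto\ov{u(-t,-x)}$ replaces $m$ by $\ov m$ and preserves all our hypotheses. We therefore consider only positive times.

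The main object in the proofs of Theorems \ref{th:INLS} and \ref{th:CM} is the Volterra operator
\begin{equation}\label{eq:K}
K[\phi]f(x)=f(x)+i\beta\int_x^\infty\Gamma(x,y)f(y)\,dy .
\end{equation}
We show that the CM-DNLS is solved by factorizing $K[\phi]$ into triangular factors with respect to $x+2tD$. This is a rough, infinite-rank form of the dressing method of Zakharov and Shabat \cite{ZS}, and it uses the factorization theory of Gohberg and Krein \cite{GK}. For the INLS, $K[u(t)]$ evolves by congruence. Condition \eqref{eq:thr} keeps $0$ away from the numerical range of $K[\phi]$, and this property survives congruence. It leads to a uniform local existence time.

\subsection{Linear problems}
The difficulty in the Dyson series is the time ordering in the second order term. In \cite{H} it is handled in operator norm by a singular integral. We use instead that a time interval corresponds to a sector in the phase plane. This makes the pieces of a Christ--Kiselev decomposition \cite{CK} orthogonal in $\FS^2$, which gives a geometric gain. The higher order terms then follow by subdivision, as in \cite{Lyons,H}.

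\section{Key multilinear estimate}

\begin{theorem}[Key estimate]\label{th:key}
Let $1<r\le2$. There are constants $c_n=c_n(r)$ with $c_n^{1/n}\to0$ and the following property. If $V_j\in\CL$ and $\|V_j(t)\|_{\dot H^{-1/2}}^2\le\omega(t)$ for all $j$, where $\omega\in L^1(J)$, then
\[
\big\|W^{(n)}_{V_1,\dots,V_n}(J)\big\|_r\le c_n\Big(\int_J\omega\Big)^{n/2}\qquad(n\ge2).
\]
For $n=1$ the same bound holds in $\FS^2$.
\end{theorem}

\subsection{First and second order terms}\label{sec:weyl}
Let $\pi(z)=e^{i(z_1x+z_2D)}$ for $z\in\R^2$. Every $G\in\FS^2$ has a Weyl representation
\[
G=\int g(z)\pi(z)\,dz,\qquad \|G\|_2^2=2\pi\|g\|_{L^2}^2 .
\]
For $E\subset\R^2$, let $P_E$ multiply $g$ by $\II_E$, and put $\FS^2_E=P_E\FS^2$. We have $\pi(z)^*=\pi(-z)$, and $\pi(z)\pi(z')$ is a unimodular multiple of $\pi(z+z')$. Hence $(\FS^2_E)^*=\FS^2_{-E}$, $\tr(GP_EG')=\tr(G'P_{-E}G)$, and $\FS^2_E$ is an algebra if $E$ is a convex cone. We use the cones
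\[
H_t=\{z_2>2tz_1\},\qquad H_{\pm\infty}=\{\mp z_1>0\},\qquad
\Sigma(J)=\{(\xi,2\tau\xi):\xi>0,\ \tau\in J\}.
\]
Up to null sets, $\Sigma(s,t):=\Sigma([s,t])=H_s\cap(-H_t)$.

The projection $P_{H_0}$ multiplies the kernel $G(x,y)$ by $\II_{y>x}$. Conjugation by the fractional Fourier transforms, a strongly continuous unitary group, rotates the $z$-plane. So every $P_{H_t}$ is unitarily equivalent to $P_{H_0}$. We use two classical facts \cite{GK}.
\begin{itemize}
\item The triangular truncation $P_{H_0}$ is bounded on $\FS^r$ for $1<r<\infty$ (Macaev's theorem). Thus $P_{\pm H_t}$ and $P_{\pm\Sigma(J)}$ are uniformly bounded on $\FS^r$. We denote their ranges by $\FS^r_E$ as before.
\item Every $X\in\FS^r_{\pm H_t}$ is quasinilpotent. If $r=2$, then $\|X^{n+2}\|_2\le\|X\|_2^{n+2}/\sqrt{n!}$.
\end{itemize}
In particular, $1+\FS^r_E$ is a group for each of these cones $E$, and
\begin{equation}\label{eq:volt}
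\|(1+X)^{-1}\|\le C(\|X\|_2)\qquad(X\in\FS^2_{\pm H_t}).
\end{equation}

Since $S(-t)e^{i\xi x}S(t)=\pi(\xi,2t\xi)$, the Weyl coefficient of $\CA(V)$ at $z=(\xi,2t\xi)$ is $(2\pi)^{-1/2}\wh V(t,\xi)/(2|\xi|)$. Therefore
\begin{equation}\label{eq:A}
\sqrt2\,\CA:\CY(\R)\to\FS^2\ \text{ is unitary},\qquad P_{\pm\Sigma(J)}\CA(V)=\CA(\II_J\Pi_\pm V).
\end{equation}
This proves Theorem \ref{th:key} for $n=1$, with $c_1=1$.

\begin{lemma}[Second order term]\label{lem:second}
For $1<r\le2$ we have $\|W^{(2)}_{V_1,V_2}(J)\|_r\le C_r\|V_1\|_{\CY(J)}\|V_2\|_{\CY(J)}$.
\end{lemma}

\begin{proof}
We may assume that $J=\R$ and that both norms equal $1$. Let $A_j=\CA(V_j)$. Its Weyl coefficient $g_j$ is bounded and compactly supported. Write $z=(\xi_1,2t_1\xi_1)$, $z'=(\xi_2,2t_2\xi_2)$, and $z+z'=(\xi_3,2t_3\xi_3)$. Then
\[
-W^{(2)}=\iint_{t_1>t_2}g_1(z)g_2(z')\pi(z)\pi(z')\,dz\,dz',\qquad
\xi_3=\xi_1+\xi_2,\quad \xi_3t_3=\xi_1t_1+\xi_2t_2 .
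\]
Split the integral according to the signs $\sigma_j$ of $\xi_j$, and fix one choice of signs. It determines the index $c$ for which $|\xi_c|$ is largest, and $t_c$ is a strict convex combination of the other two times. Thus $t_1>t_2$ is equivalent to $t_a>t_b$, where $(a,b)=(1,2)$, $(3,2)$, $(1,3)$ for $c=3$, $1$, $2$ respectively.

Consider the measure on $\R$ with density $\sum_j\|V_j(t)\|_{\dot H^{-1/2}}^2+(1+t^2)^{-1}$. Let $\mathcal D_\ell$ be the partition of $\R$ into $2^\ell$ intervals of equal measure. Let $I^-$ and $I^+$ be the left and right halves of $I\in\mathcal D_\ell$ for this measure. Since $t_c$ lies between $t_a$ and $t_b$,
\[
\II_{t_a>t_b}=\sum_{\ell\ge0}\sum_{I\in\mathcal D_\ell}\II_{I^+}(t_a)\II_{I^-}(t_b)\II_I(t_c)\quad\text{almost everywhere}.
\]
Put $(I_a,I_b,I_c)=(I^+,I^-,I)$. The part of $-W^{(2)}$ under consideration is $\sum_\ell B_\ell$, where
\[
B_\ell=\sum_{I\in\mathcal D_\ell}P_{\sigma_3\Sigma(I_3)}\big[(P_{\sigma_1\Sigma(I_1)}A_1)(P_{\sigma_2\Sigma(I_2)}A_2)\big].
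\]
By \eqref{eq:A}, each bracket has trace norm $O(2^{-\ell})$. The $2^\ell$ summands are orthogonal in $\FS^2$, so $\|B_\ell\|_2\lesssim2^{-\ell/2}$. For $1<r_0<r$, Macaev's theorem gives $\|B_\ell\|_{r_0}\lesssim1$. By H\"older's inequality, $\|B_\ell\|_r$ decays geometrically.
\end{proof}

\subsection{Higher order terms}
\begin{proof}[Proof of Theorem \ref{th:key}]
Let $n\ge3$, and bisect $J$ repeatedly with respect to $\omega\,dt$. With the notation above,
\[
W^{(n)}(I)=W^{(n)}(I^+)+W^{(n)}(I^-)+\sum_{k=1}^{n-1}W^{(k)}_{V_1,\dots,V_k}(I^+)\,W^{(n-k)}_{V_{k+1},\dots,V_n}(I^-).
\]
For fixed $V_j\in\CL$ we have $\|V_j\|_{L^1_t(I;L^\infty_x)}\lesssim(\int_I\omega)^{1/2}$. Hence $\sum_{I\in\mathcal D_\ell}\|W^{(n)}(I)\|\lesssim2^{\ell(1-n/2)}\to0$. So $W^{(n)}(J)$ is the sum of the product terms over all dyadic $I$. Estimate each product in $\FS^1$ by the $\FS^2$ norms of its factors. By induction, the theorem holds with
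\[
c_n=\sum_{\ell\ge0}2^{\ell-n(\ell+1)/2}\sum_{k=1}^{n-1}c_kc_{n-k}=\frac1{2^{n/2}-2}\sum_{k=1}^{n-1}c_kc_{n-k}.
\]
Comparison with the Catalan recursion shows that $f(x)=1+\sum_{n\ge1}c_nx^n$ has a positive radius of convergence $\rho$. The recursion says that $f(\sqrt2x)-f(x)^2$ is a polynomial. Hence $\rho\ge\sqrt2\rho$, and so $\rho=\infty$.
\end{proof}

\section{Perturbed propagators and density estimates}

\begin{proof}[Proof of Theorem \ref{th:lin}]
For $V\in\CL$ and $s<t$ we have $W_V(t,s)=1+\sum_{n\ge1}W^{(n)}_{V,\dots,V}([s,t])$. The $k$-th derivative of the $n$-th term in the directions $V_1',\dots,V_k'$ is a sum of at most $n^k$ multilinear terms. Apply Theorem \ref{th:key} to them with $\omega=\|V\|_{\dot H^{-1/2}}^2+\sum_i\|V_i'\|_{\dot H^{-1/2}}^2$. It follows that $V\mapsto W_V(t,s)-1$ extends to a uniformly smooth map $\CY\to\FS^2$, with
\begin{equation}\label{eq:taylor}
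W_V(t,s)=1-i\CA(\II_{[s,t]}V)+O_{\FS^2}\big(\|V\|_{\CY([s,t])}^2\big)
\end{equation}
on bounded sets. The evolution property and the identity $W_V(t,s)^*=W_{\ov V}(s,t)$ pass to the limit. Together with \eqref{eq:taylor}, they give (i).

For (ii) it suffices to consider $I=[0,T]$, with bounds independent of $T$. For $V,F\in\CL$ supported in $I$ and $G\in\FS^1$,
\begin{equation}\label{eq:dual}
\iint F\,\CR_VG\,dx\,dt=\tr\Big(G\int_IW_V(t)^*S[F](t)W_V(t)\,dt\Big).
\end{equation}
For $V=0$, this and \eqref{eq:A} give
\begin{equation}\label{eq:R0}
\CA(2|D|\CR_0G)=G,
\end{equation}
which implies the identity in \eqref{eq:dens}. In general, $W_V(t)^*=W_V(T)^*W_{\ov V}(T,t)$. So the integral on the right of \eqref{eq:dual} equals
\[
\CA(F)+(W_V(T)^*-1)\CA(F)+iW_V(T)^*\sum_{k+n\ge1}W^{(k+n+1)}_{\ov V,\dots,\ov V,F,V,\dots,V}(I),
\]
where $\ov V$ occurs $k$ times and $V$ occurs $n$ times. By Theorem \ref{th:key}, the last two terms define a uniformly smooth map of $V$ into $\CB(\CY,\FS^{r'})$, where $r'=r/(r-1)$. By duality, $V\mapsto\CR_V-\CR_0$ is uniformly smooth with values in $\CB(\FS^r,\CZ)$. For $G\in\FS^1$, the extension to $V\in\CY$ is the density of $S_VGS_V^*$, because that density is continuous in $V$ with values in $C_tL^1_x$.
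\end{proof}

Define $\CR_{V,Q}$ in the same way, with $S_{V,Q}$ in place of $S_V$.

\begin{lemma}\label{lem:Q}
Let $J=[0,T]$ with $T\le1$. The map $(V,Q)\mapsto\CR_{V,Q}\in\CB(\FS^2,\CZ(J))$ is uniformly smooth on $\CY(J)\times L^1_t(J;L^\infty_x)$.

Let $b$ be bounded with compact support. Assume that $1\le\alpha<2$, or that $\alpha=2$ and $b(\xi)=O(|\xi|)$. Then, on bounded sets of $(V,Q)$,
\begin{equation}\label{eq:low}
\|b(D)\CR_{V,Q}G\|_{L^1_tL^\infty_x}\le\|b\,\wh{\CR_{V,Q}G}\|_{L^1(J\times\R)}\le C_{b,\alpha}T^{1/2}\|G\|_\alpha .
\end{equation}
The same bound holds for the derivatives in $(V,Q)$.
\end{lemma}

\begin{proof}
Write $S_{V,Q}(t)=S_V(t)B(t)$, where $i\dot B=S_V^{-1}QS_VB$ and $B(0)=1$. Put $G(t)=B(t)GB(t)^*$. The Dyson series for $B$ shows that the operator $G\mapsto\dot G\in L^1(J;\FS^2)$ is a uniformly smooth function of $(V,Q)$. The first claim follows from
\[
\CR_{V,Q}G=\CR_VG+\int_0^T\II_{[s,T]}\CR_V\dot G(s)\,ds .
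\]
It implies \eqref{eq:low} for $\alpha=2$, by the Cauchy--Schwarz inequality.

The operator $\CR_{V,Q}$ and its derivatives are also bounded from $\FS^1$ to $L^\infty_tL^1_x$. On a shell $|\xi|\sim\mu$, the $L^2_tL^1_\xi$ norm of $\wh{\CR_{V,Q}G}$ is therefore bounded both by $C\mu\|G\|_1$ and by $C\|G\|_2$. Interpolation gives the bound $C\mu^{2/\alpha-1}\|G\|_\alpha$. For $\alpha<2$, this is summable over the dyadic shells meeting the support of $b$.
\end{proof}

If $\phi\in\CX^\alpha$, then $\sum_{j\le N}|\phi_j\rangle\langle\phi_j|\to\Gamma$ in $\FS^\alpha$. So for admissible $\alpha$ and $u=S_{V,Q}\phi$, the series in Definition \ref{def:sol} converges in the required sense, with sum $\CR_{V,Q}\Gamma$.

\section{The operator $K$ and its factorization}

\subsection{Triangular factorization}
For $a\in\R$, put $E_{t,a}=\II_{(-\infty,a)}(x+2tD)$ if $0\le t<\infty$, and $E_{\infty,a}=\II_{(-\infty,a)}(D)$. Operators in $\FS^\alpha_{H_t}$ leave the range of $E_{t,a}$ invariant. We call an invertible $K\in1+\FS^\alpha$ \emph{regular at $t$} if its compression to the range of $E_{t,a}$ is invertible for every $a$. For $E=E_{t,a}$, $W\in1+\FS^\alpha_{-H_t}$, and $Z\in1+\FS^\alpha_{H_t}$, we have
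\begin{equation}\label{eq:comp}
E(WKZ)E=(EWE)(EKE)(EZE),
\end{equation}
and the two outer factors are invertible on the range of $E$. The next lemma is a form of the Gohberg--Krein theorem \cite{GK}.

\begin{lemma}\label{lem:fac}
Let $2\le\alpha<\infty$, and let $K\in1+\FS^\alpha$ be regular at $t\in[0,\infty]$. Then $\CT_tX:=P_{-H_t}(XK)$ is invertible on $\FS^\alpha_{-H_t}$. Hence there is a unique $W\in1+\FS^\alpha_{-H_t}$ with $WK\in1+\FS^\alpha_{H_t}$. Near the given pair $(K,t)$, the inverse $\CT_t^{-1}$ exists and stays bounded, and $W-1\in\FS^\alpha$ is continuous in $(K,t)$ and Lipschitz in $K$.
\end{lemma}

\begin{proof}
After a rotation we may take $t=0$. For $\alpha=2$, the operator $\CT_0$ acts on the row $X(a,\cdot)\in L^2(-\infty,a)$ by the transpose of $E_{0,a}KE_{0,a}$. The family $1+E_{0,a}(K-1)E_{0,a}$ is invertible and norm continuous on the compact interval $[-\infty,\infty]$. Its inverses are therefore uniformly bounded, and $\CT_0$ is invertible. The factor is $W=1-\CT_0^{-1}P_{-H_0}(K-1)$.

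For $\alpha>2$, choose $K_1$ with $K-K_1$ of finite rank and $\|K_1-1\|_\alpha$ small. A Neumann series gives a factorization $W_1K_1=Z_1$. By \eqref{eq:comp}, $W_1KZ_1^{-1}$ is regular, and it differs from $1$ by an operator of finite rank. It thus has a factorization by the case $\alpha=2$. Combining the two, we get $WK=Z$. One checks directly that $Y\mapsto P_{-H_0}(YZ^{-1})W$ is the inverse of $\CT_0$.

The last statement holds because the rotated operator $K-1$ is continuous in $(K,t)$ with values in $\FS^\alpha$.
\end{proof}

\subsection{The threshold}
In the rest of this section, $0\le\Gamma\in\FS^\alpha$ with $2\le\alpha<\infty$, and $K=1+i\beta P_{H_0}\Gamma$ as in \eqref{eq:K}. This operator is invertible and regular at $0$, and
\begin{equation}\label{eq:ImK}
K-K^*=i\beta\Gamma .
\end{equation}
Put $\kappa(K)=\inf\{|\langle f,Kf\rangle|:\|f\|_{L^2}=1\}$. The numerical range is convex, so if $\kappa(K)>0$, then $\Re(e^{i\vartheta}K)\ge\kappa(K)$ for some $\vartheta$. In that case $K$ is regular at every $t$, and
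\begin{equation}\label{eq:coer}
|\tr(X^*KX)|,\ |\tr(XKX^*)|\ge\kappa(K)\|X\|_2^2\qquad(X\in\FS^2).
\end{equation}
The following argument adapts the Gohberg--Krein estimate for the real part of a Volterra operator in terms of its imaginary part \cite{GK}.

\begin{lemma}\label{lem:thr}
If \eqref{eq:thr} holds, then $\kappa(K)>0$.
\end{lemma}

\begin{proof}
Let $\|f\|_{L^2}=1$. Put $\theta(x)=\int_{-\infty}^x|f|^2$ and $e_n=fe^{2\pi in\theta}$ for $n\in\mathbb Z$. The $e_n$ are an orthonormal basis of the closed span of the functions $f\II_{(-\infty,y)}$. Let $Bg(y)=f(y)\int_{-\infty}^y\ov fg$. This operator vanishes on the orthogonal complement of that span, and $Be_n=(e_n-e_0)/(2\pi in)$ for $n\ne0$. So $B\in\FS^r$ for all $r>1$. We have $\langle f,(P_{H_0}\Gamma)f\rangle=\tr(\Gamma B)$, first for $\Gamma$ of finite rank and then by density. Consequently,
\begin{equation}\label{eq:spec}
\langle f,(K-1)f\rangle=\frac\beta{2\pi}\sum_{n\ne0}\frac{\langle e_n,\Gamma e_n\rangle}{n}\qquad\text{if }\Gamma f=0 .
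\end{equation}
The sums over $n>0$ and $n<0$ have opposite signs. By Ky Fan's inequality and summation by parts, each has modulus at most $\sum\lambda_n/n$. Under \eqref{eq:thr}, the quantity \eqref{eq:spec} thus has modulus less than $1$.

Suppose that $\langle f_k,Kf_k\rangle\to0$ for unit vectors $f_k$, and let $f_*$ be a weak limit point. Since $K-1$ is compact, $\langle f_*,(K-1)f_*\rangle=-1$. Then $\Gamma f_*=0$ by \eqref{eq:ImK}. As $0<\|f_*\|_{L^2}\le1$, this contradicts the previous paragraph.
\end{proof}

\subsection{The defocusing case}
The next proof uses a localized analogue of the identity for eigenfunctions of the Lax operator in \cite{GL}. Related tail arguments for one component appear in \cite{FR,Chen}. Here the compactness of $K-1$ has to replace the finiteness of the mass.

\begin{lemma}\label{lem:defoc}
If $\beta>0$, then $K$ is regular at every $t\in[0,\infty]$.
\end{lemma}

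\begin{proof}
\textbf{Step 1: Reduction.}
For $t>0$ we have $E_{t,a}=\ov w\,\Pi_-w$, where $w=e^{i(x^2-2ax)/4t}$, or $w=e^{-iax}$ if $t=\infty$. Conjugation by $w$ commutes with $P_{H_0}$ and preserves positivity. By the Fredholm alternative, it suffices to show that $f=\Pi_-f$ and $\Pi_-Kf=0$ imply $f=0$.

Put $g=(K-1)f$, so that $f=-\Pi_-g$. Since $\langle f,Kf\rangle=0$, \eqref{eq:ImK} gives $\Gamma f=0$. Thus also $g=(K^*-1)f$. Use the first formula for $g$ on $x>R$ and the second on $x<-R$. Triangularity and compactness give
\begin{equation}\label{eq:tail}
\|g\|_{L^2(|x|>R)}\le\delta_R\|f\|_{L^2(|x|>R)},\qquad \delta_R\to0\ \text{ as }R\to\infty .
\end{equation}

\textbf{Step 2: A virial identity.}
Define
\[
\Phi(x)=\beta\|\Gamma^{1/2}\II_{(x,\infty)}f\|_{L^2}^2=2\Im\int_x^\infty\ov fg .
\]
It is nonnegative and vanishes at $\pm\infty$. Let $\chi(x)=\max(-R,\min(x,R))$. Integration by parts yields
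\begin{equation}\label{eq:vir}
\int_{-R}^R\Phi=2\Im\langle f,\chi g\rangle=-i\langle g,[\Pi_+,\chi]g\rangle
=-\frac1{2\pi}\iint\frac{\chi(x)-\chi(y)}{x-y}\,\ov{g(x)}g(y)\,dx\,dy .
\end{equation}
Put
\[
c_R=\int_{-R}^Rg,\qquad \mu_R=R^{1/2}\|g\|_{L^2(|x|>R)},\qquad \nu_R=R^{-1}\int_{-R}^R|xg| .
\]
The region $|x|,|y|<R$ contributes $|c_R|^2$ to the double integral. If $|x|<R<|y|$, the kernel is $R/|y|+O(|x|/|y|)$. So the mixed regions contribute $O((|c_R|+\nu_R)\mu_R)$. The remaining region contributes $O(\mu_R^2)$, because $\|[\Pi_+,\chi]\|\le2R$. Hence
\begin{equation}\label{eq:vir2}
\int_{-R}^R\Phi+\frac{|c_R|^2}{4\pi}\le C(\mu_R+\nu_R)^2 .
\end{equation}

\textbf{Step 3: Decay.}
For $|x|>2R$ we have $|\Pi_-(g\II_{[-R,R]})(x)|\lesssim(|c_R|+\nu_R)/|x|$. So \eqref{eq:tail} and \eqref{eq:vir2} give
\[
\mu_{2R}\le C\delta_{2R}(\mu_R+|c_R|+\nu_R)\le C'\delta_{2R}(\mu_R+\nu_R).
\]
Also $\nu_{2R}\le\frac12\nu_R+\sqrt2\mu_R$. Therefore $\nu_{2R}+3\mu_{2R}\le(\frac12+o(1))(\nu_R+3\mu_R)$, and $\mu_R+\nu_R\to0$ along $R=2^k$.

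By \eqref{eq:vir2}, $\Phi\equiv0$. If $f\neq0$, normalize it. Then $\Gamma e_n=0$ for all $n$ in \eqref{eq:spec}, and so $\langle f,Kf\rangle=1$. This is a contradiction.
\end{proof}

\section{Well-posedness and scattering}

Throughout this section, $\Gamma=\phi\phi^*$, and densities range over the real-valued elements of $\CZ$.

\subsection{Local well-posedness}
\begin{proposition}\label{prop:loc}
Let $\alpha$ be admissible, let $p_0$ satisfy \eqref{eq:p}, and assume that $m-p_0$ is bounded. Let $\|\Gamma\|_\alpha\le R$, and put $\CN(\varrho)=\varrho-\CR_{p_0(D)\varrho}\Gamma$. Suppose that $\CN(\varrho_0)=0$, that $\|\varrho_0\|_{\CZ([0,1])}\le R$, and that $\|\CN'(\varrho_0)^{-1}\|\le R$ on $\CZ([0,T])$ for every $T\le1$.

Then there is $T_0=T_0(R,\alpha,m,p_0)>0$ such that all data near $\phi$ have solutions of \eqref{eq:NLS} on $[0,T_0]$. Their propagators are bounded in terms of the same quantities, and $(u,|u|^2)$ is Lipschitz in the data. Any two solutions with datum $\phi$ agree for small times.
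\end{proposition}

\begin{proof}
Let $b_1=(m-p_0)\II_{|\xi|>\Lambda}$ and $b_0=(m-p_0)\II_{|\xi|\le\Lambda}$. Solutions on $[0,T]$ correspond to pairs $(\varrho,Q)\in\CZ\times L^1_tL^\infty_x$ satisfying
\[
\varrho-\CR_{V,Q}\Gamma=0,\qquad Q-b_0(D)\CR_{V,Q}\Gamma=0,\qquad\text{where }V=(p_0+b_1)(D)\varrho .
\]
If $b_0$ and $b_1$ are replaced by $0$, then $(\varrho_0,0)$ solves this system. The derivative there is block triangular, and its inverse has norm at most $C(R,p_0)$. The second derivatives are bounded by Lemma \ref{lem:Q}. By the same lemma, restoring $b_0$ and $b_1$ changes the system by $O(\Lambda^{-1}+C_\Lambda T^{1/2})$ in $C^1$ on the unit ball around $(\varrho_0,0)$.

Choose $\Lambda$ large and then $T_0$ small. For each $T\le T_0$, the contraction proof of the implicit function theorem gives a unique solution in a ball around $(\varrho_0,0)$, with Lipschitz dependence on $\Gamma\in\FS^\alpha$. The radius of the ball does not depend on $T$. Any solution of \eqref{eq:NLS} lies in this ball for small $T$, since the norms of $\varrho$, $Q$, and $\varrho_0$ on $[0,T]$ tend to zero.
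\end{proof}

\subsection{A conservation law}
\begin{lemma}\label{lem:cons}
Assume \eqref{eq:sym}. Let $\alpha$ be admissible, let $u(t)=U(t)\phi$ be a solution, where $U=S_{V,Q}$, and put $K=K[\phi]$. Then
\begin{equation}\label{eq:cong}
K[u(t)]=U(t)KU(t)^* .
\end{equation}
If $\kappa(K)>0$, then $\|U(t)^{\pm1}\|\le C_0$, where $C_0$ depends only on an upper bound for $\|K-1\|_2/\kappa(K)$. In particular,
\begin{equation}\label{eq:apriori}
C_0^{-2}\lambda_n(\phi)\le\lambda_n(u(t))\le C_0^2\lambda_n(\phi),\qquad \kappa(K[u(t)])\ge C_0^{-2}\kappa(K).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: Proof of \eqref{eq:cong}.}
By \eqref{eq:sym}, we can split the potential so that $Q$ is real with bounded frequency support and $\Im V=-\beta\partial_x\varrho$.

Keep this $Q$, but let $V\in\CL$ be arbitrary for the moment. Let $v=U(t)v_0$ and $f_k(t)=U(t)^{*-1}f_k(0)=S_{\ov V,Q}(t)f_k(0)$ for $k=1,2$, with data in $H^2$. Then
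\[
\partial_t(\ov{f_k}v)=i\partial_x(\ov{f_k}\partial_xv-v\partial_x\ov{f_k}),\qquad
\frac d{dt}\langle f_1,f_2\rangle=-2\int\Im V\,\ov{f_1}f_2\,dx .
\]
The first identity and integration by parts give
\[
\frac d{dt}\iint_{y>x}(\ov{f_1}v)(x)(\ov vf_2)(y)\,dx\,dy=2i\int\partial_x|v|^2\,\ov{f_1}f_2\,dx .
\]
Summing over finitely many components, we obtain
\[
\big\langle f_1,K[U\phi]f_2\big\rangle\Big|_0^t=-2\int_0^t\!\!\int\big(\Im V+\beta\partial_x\CR_{V,Q}\Gamma\big)\ov{f_1}f_2\,dx\,ds .
\]
By Lemma \ref{lem:Q}, $\ov{f_1}f_2\in\CZ$, and both sides are continuous in $(V,\Gamma)\in\CY\times\FS^2$. For the given solution the right side vanishes. This proves \eqref{eq:cong}.

\textbf{Step 2: The bound on $U=U(t)$.}
Theorem \ref{th:lin} (i) and Gronwall's inequality give $S_{V,Q}-S_{0,Q}\in\FS^2$. Since $S_{0,Q}$ is unitary, $UU^*\in1+\FS^2$. Apply Lemma \ref{lem:fac} at time $0$ to the positive operator $(UU^*)^{-1}$. By uniqueness, its two triangular factors are adjoint to each other. Thus $UU^*=AA^*$ with $A\in1+\FS^2_{H_0}$.

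Now $O=A^{-1}U$ is unitary. With $K'=OKO^*$, \eqref{eq:cong} becomes
\[
K'A^*=A^{-1}K[u(t)]\in1+\FS^2_{H_0}.
\]
The operator $X=A^*-1$ is orthogonal to $\FS^2_{H_0}$. Hence $\tr(X^*K'X)=-\tr(X^*(K'-1))$, and \eqref{eq:coer} gives $\|X\|_2\le\|K-1\|_2/\kappa(K)$. The bound on $\|U^{\pm1}\|=\|A^{\pm1}\|$ follows from \eqref{eq:volt}.
\end{proof}

\subsection{General symbols}
\begin{proof}[Proof of Theorem \ref{th:gen}]
Let $p_0=p$ if $q=0$, and $p_0=m\II_{|\xi|>1}$ otherwise. We have $\|\Gamma\|_2\le R$ and $\|\Gamma\|_4\le(\ep R)^{1/2}$. Use \eqref{eq:dens} with $r=4$. For small $\ep$, the map $\varrho\mapsto\CR_{p_0(D)\varrho}\Gamma$ has Lipschitz constant at most $1/2$ on the ball of radius $2R$ in $\CZ(\R)$, and it maps this ball into its interior. Its fixed point $\varrho_0$ satisfies the hypotheses of Proposition \ref{prop:loc}, with $2R$ in place of $R$.

This gives existence and Lipschitz dependence. Along the solution, the occupation numbers grow by at most a factor independent of $\ep$. After decreasing $\ep$, the local uniqueness statement therefore applies at every time. This proves (i).

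If $q=0$, then $S_{p(D)\varrho_0}\phi$ is a global solution. It is unique for the same reason, and Theorem \ref{th:lin} (i) gives \eqref{eq:scat}. This proves (iii).

Under \eqref{eq:sym}, we have $\|K-1\|\le C|\beta|\|\Gamma\|_4\le1/2$ for small $\ep$. So \eqref{eq:apriori} holds with $C_0=C_0(R,\beta)$. After decreasing $\ep$ again, we can iterate (i) with a fixed time step. Finally, for $\phi\in\CX^1$, approximation of $V$ by elements of $\CL$ gives
\[
\|u(t)\|_{\CX^1}^2-\|\phi\|_{\CX^1}^2=2\Im\int_0^t\!\!\int(V+Q)\varrho\,dx\,ds=2\int_0^t\!\!\int\Im m\,|\wh\varrho|^2\,d\xi\,ds .
\]
For real $m$ the mass is thus conserved, and for small mass we can again iterate (i).
\end{proof}

\begin{remark}[The exponent $2$]\label{rmk:opt}
By Carleman's classical example, there is a continuous $1$-periodic function $b$ whose Fourier coefficients $b_n$ belong to no $\ell^r$ with $r<2$. Take $p=2|\xi|b$ and $q=0$. By \eqref{eq:taylor} and \eqref{eq:R0}, the cubic term of $\phi^+-\phi^-$ is $-iM\phi$, where $M$ has the Fourier kernel $b(k-l)\wh\Gamma(k,l)$.

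Choose finitely many components $\wh{\phi_n}(k)=a_n^{1/2}e^{2\pi ink}\II_{[0,1]}(k)$, indexed by $n\in\mathbb Z$, with $a_n\ge0$ and $a_0=1$. Then $M\phi_0=(\sum_na_nb_{-n})\phi_0$. For every $\alpha>2$, this factor is unbounded on $\|a\|_{\ell^\alpha}\le2$. So $\phi\mapsto(\phi^+,\phi^-)$ has no $C^3$ extension to a neighborhood of $0$ in $\CX^\alpha$.
\end{remark}

\subsection{Scattering for the CM-DNLS}
Let $\beta\ne0$ and $\phi\in\CX^2$. Equation \eqref{eq:CM} means that $u=S_V\phi$ with $V=2\beta D\Pi_+\CR_V\Gamma\in\CY_+$. Since $\Sigma(s,t)$ is a convex cone,
\begin{equation}\label{eq:sector}
W_V(t,s)\in1+\FS^2_{\Sigma(s,t)}\qquad(V\in\CY_+,\ s<t).
\end{equation}
We first compute the equation on a short interval.

\begin{lemma}\label{lem:exp}
Let $J=[s,t]$, $G=G^*\in\FS^2$, and $K_s=1+i\beta P_{H_s}G$. For $V\in\CY_+(J)$ of norm at most $1$, let $\varrho_V(\tau)$, $\tau\in J$, be the density of $S(\tau)W_V(\tau,s)GW_V(\tau,s)^*S(-\tau)$. Then
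\[
\CF_J(V):=i\CA(2\beta D\Pi_+\varrho_V-V)=P_{\Sigma(J)}\big(W_V(t,s)K_s-1\big)+N(V),
\]
where $N(0)=0$ and $\|N'(V)\|\le C(\|V\|_{\CY}+\|P_{\Sigma(J)}G\|_2)$. Here $C$ depends only on $\beta$ and a bound for $\|G\|_2$. In particular,
\begin{equation}\label{eq:DF}
\CF_J'(V)\dot V=-iP_{\Sigma(J)}\big(\CA(\dot V)K_s\big)+O\big((\|V\|_{\CY}+\|P_{\Sigma(J)}G\|_2)\|\dot V\|_{\CY}\big).
\end{equation}
\end{lemma}

\begin{proof}
The map $N$ is uniformly smooth, and $N(0)=0$ by \eqref{eq:R0}. It remains to bound $N'(0)$. Let $V\in\CL\cap\CY_+(J)$ and $F\in\CL\cap\CY_-(J)$, and put $A=\CA(V)$, $B=\CA(F)$. By \eqref{eq:A}, $\tr(B\CA(2D\Pi_+\varrho_V))=\iint F\varrho_V$. By \eqref{eq:dual}, the part of this expression that is linear in $V$ is $-i\tr(GM_1)+i\tr(GM_2)$, where
\[
M_1=\iint_{\tau>\tau'}S[F](\tau)S[V](\tau')\,d\tau\,d\tau',\qquad
M_2=\iint_{\tau>\tau'}S[\ov V](\tau')S[F](\tau)\,d\tau\,d\tau' .
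\]
By Lemma \ref{lem:second}, both have $\FS^2$ norm $O(\|F\|_{\CY}\|V\|_{\CY})$. Both factors in $M_2$ have negative frequencies, so $M_2\in\FS^2_{-\Sigma(J)}$.

The Weyl variable in $M_1$ is $z=\xi(1,2\tau')-\eta(1,2\tau)$ with $\xi,\eta>0$. Since $z_2-2\tau'z_1=2\eta(\tau'-\tau)$, the condition $\tau>\tau'$ means that $z\in-H_{\tau'}$. Outside $\pm\Sigma(J)$, this is the same as $z\in-H_s$. Hence the Weyl coefficient of $M_1-P_{-H_s}(BA)$ is supported in $\Sigma(J)\cup(-\Sigma(J))$.

As $G=G^*$, we have $\|P_{-\Sigma(J)}G\|_2=\|P_{\Sigma(J)}G\|_2$. So the linear part equals
\[
-i\tr(BA\,P_{H_s}G)+O\big(\|P_{\Sigma(J)}G\|_2\|F\|_{\CY}\|V\|_{\CY}\big).
\]
By duality, $\CF_J'(0)V=-iP_{\Sigma(J)}(AK_s)$ up to the stated error. By \eqref{eq:taylor}, $-iP_{\Sigma(J)}(AK_s)$ is also the linear part of $P_{\Sigma(J)}(W_V(t,s)K_s-1)$.
\end{proof}

\begin{proposition}[Explicit formula]\label{prop:formula}
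For every $\phi\in\CX^2$, equation \eqref{eq:CM} has a unique maximal solution. Moreover, with $K=K[\phi]$, an element $V\in\CY_+([0,T])$ is the potential of this solution on $[0,T]$ if and only if
\begin{equation}\label{eq:formula}
W_V(T)K\in1+\FS^2_{H_T}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: Sufficiency.}
Assume \eqref{eq:formula}, and write $W=W_V$. By \eqref{eq:sector}, $W(T)K-1$ belongs to $\FS^2_{H_0\cap H_T}$. For $0\le t\le T$, both $H_0\cap H_T$ and $\Sigma(t,T)$ are contained in $H_t$. Hence
\[
W(t)K=W(T,t)^{-1}W(T)K\in1+\FS^2_{H_t}.
\]
Put $G_s=W(s)\Gamma W(s)^*$ and $K_s=W(s)KW(s)^*$. Since $-\Sigma(0,s)\subset H_t$ for $s\le t$,
\begin{equation}\label{eq:Ks}
W(t,s)K_s=W(t)KW(s)^*\in1+\FS^2_{H_t}.
\end{equation}
Taking $t=s$ and using $K_s-K_s^*=i\beta G_s$, we get $K_s=1+i\beta P_{H_s}G_s$.

For $J=[s,t]$, \eqref{eq:Ks} gives $P_{\Sigma(J)}(W(t,s)K_s-1)=0$. By \eqref{eq:taylor}, it follows that
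\begin{equation}\label{eq:Gs}
\|P_{\Sigma(J)}G_s\|_2\le C\|V\|_{\CY(J)},
\end{equation}
where $C$ depends only on $\beta$ and on bounds for $\|\Gamma\|_2$ and $\|V\|_{\CY([0,T])}$. Lemma \ref{lem:exp} now shows that, for short $J$,
\[
\|2\beta D\Pi_+\CR_V\Gamma-V\|_{\CY(J)}\le C\|V\|_{\CY(J)}^2 .
\]
Square this, sum over a partition of $[0,T]$, and let the mesh tend to zero. We obtain $V=2\beta D\Pi_+\CR_V\Gamma$.

\textbf{Step 2: Local existence.}
For every $\mu\in\C$, the operator $1+\mu(K-1)$ is regular at $0$. By Lemma \ref{lem:fac}, $\CT_0-1$ is therefore quasinilpotent. After a rotation, $\CT_T$ is norm continuous in $T$. So for small $T$ the spectral radius of $\CT_T-1$ is less than $1$, and $\CT_T^{-1}$ is given by its Neumann series and is uniformly bounded.

The subspace $\FS^2_{\Sigma(0,T)}$ is invariant under $\CT_T$, which acts on it by $X\mapsto P_{\Sigma(0,T)}(XK)$. Hence
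\[
X=-\CT_T^{-1}P_{\Sigma(0,T)}(K-1)\in\FS^2_{\Sigma(0,T)},\qquad (1+X)K\in1+\FS^2_{H_T},
\]
and $\|X\|_2\to0$ as $T\to0$. The map $V\mapsto W_V(T)-1$ from $\CY_+([0,T])$ to $\FS^2_{\Sigma(0,T)}$ is uniformly smooth, with derivative $-i\CA$ at $0$. By the inverse function theorem, its range contains a ball of radius independent of $T$. So $W_V(T)=1+X$ for some $V$ when $T$ is small, and Step 1 applies.

\textbf{Step 3: Uniqueness.}
The potentials of two solutions are zeros of $\CF_{[0,T]}$, with $G=\Gamma$. As $T\to0$, their norms and $\|P_{\Sigma(0,T)}\Gamma\|_2$ tend to zero, while $\CT_T^{-1}$ stays bounded. By \eqref{eq:DF}, the potentials coincide for small $T$. The same argument applies at any initial time.

\textbf{Step 4: Necessity.}
For the maximal solution, the times at which \eqref{eq:formula} holds form a relatively closed interval containing $0$. Let $s$ belong to it. Steps 2 and 3, started at time $s$, give $W(t,s)K_s\in1+\FS^2_{H_t}$ for $t$ slightly larger than $s$. Multiply on the right by $W(s)^{*-1}\in1+\FS^2_{H_t}$. This gives \eqref{eq:formula} at $t$. So the interval is the whole forward lifespan.
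\end{proof}

By \eqref{eq:taylor}, there is an absolute constant $\eta>0$ such that
\begin{equation}\label{eq:eta}
\|V\|_{\CY([s,t])}=\eta\quad\Longrightarrow\quad\|W_V(t,s)-1\|_2\ge\eta/2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:CM}]
Let $[0,T_+)$ be the forward lifespan. If $T_+<\infty$ and $V\in\CY([0,T_+))$, the solution extends to $T_+$ by Theorem \ref{th:lin}, and then beyond $T_+$. Thus $T_+<\infty$ forces $\||u|^2\|_{\CZ([0,T_+))}=\infty$.

(i) By Lemmas \ref{lem:thr} and \ref{lem:defoc}, $K$ is regular at every $t\in[0,\infty]$. Lemma \ref{lem:fac} gives factors $W(t)$ that are continuous on $[0,\infty]$ in $1+\FS^2$. By Proposition \ref{prop:formula} and \eqref{eq:sector}, $W_V(t)=W(t)$ for $t<T_+$. Hence $\|W_V(t,s)-1\|_2\to0$ as $s,t\to T_+$, and \eqref{eq:eta} gives $V\in\CY([0,T_+))$. So $T_+=\infty$, and \eqref{eq:scat} holds with $\phi^+=W(\infty)\phi$.

(ii) The same lemmas apply to $\Gamma\in\FS^\alpha$. Define $u(t)=S(t)W(t)\phi$. By the compactness of $[0,\infty]$, the factor $W(t)$ is locally Lipschitz in $\Gamma$, uniformly in $t$. It converges as $t\to\infty$. For $\phi\in\CX^2$ this is the solution in (i).

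(iii) Take $f=\pi^{-1/2}(x-i)^{-1}$ in the proof of Lemma \ref{lem:thr}. Then $f=\Pi_-f$ and $e^{2\pi i\theta}=(x-i)/(x+i)$. So $\phi_n=\lambda_n^{1/2}e^{-ix^2/4T}e_n$, and $\Pi_-e_n=0$ for $n\ge1$. Since $e_n(x)\int_x^\infty\ov{e_n}f=(f-e_n)/(2\pi in)$,
\[
e^{ix^2/4T}Ke^{-ix^2/4T}f=f+\frac\beta{2\pi}\sum_{n\ge1}\frac{\lambda_n}n(f-e_n)=\frac{|\beta|}{2\pi}\sum_{n\ge1}\frac{\lambda_n}ne_n .
\]
The right side is annihilated by $\Pi_-$. Hence $K$ is not regular at $T$. If $T_+>T$, then \eqref{eq:formula} and \eqref{eq:comp} would make it regular at $T$. Thus $T_+\le T$.
\end{proof}

\subsection{Global well-posedness for the INLS}
We need bounds for the CM-DNLS that depend only on the quantities in \eqref{eq:apriori}. The first step below follows the argument of James \cite{James} for bases in uniformly convex spaces. A related estimate for Galerkin approximations appears in \cite{Feischl}.

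\begin{lemma}\label{lem:unif}
Let $\|\Gamma\|_2\le R$, $\kappa(K[\phi])\ge1/R$, and $p_0=\beta(\xi+|\xi|)$. Then the solution of \eqref{eq:CM} is global. Its density $\varrho_0$ satisfies
\[
\|\varrho_0\|_{\CZ([0,\infty))}\le C(R,\beta),\qquad \|\CN'(\varrho_0)^{-1}\|\le C(R,\beta)\ \text{ on every }\CZ([0,T]).
\]
\end{lemma}

\begin{proof}
For $\beta=0$, $\CN'$ is the identity and \eqref{eq:dens} applies. Let $\beta\ne0$, and let all constants depend only on $R$ and $\beta$. Since $K=K[\phi]$ is regular at every time, the proof of Theorem \ref{th:CM} (i) gives a global solution. Let $V$ be its potential and $W=W_V$. By Lemma \ref{lem:cons}, $\|W(t)^{\pm1}\|\le C$.

\textbf{Step 1: The bound on $\varrho_0$.}
For $Y\in\FS^2$, let $\CG_tY\in\FS^2_{\Sigma(0,t)}$ solve $P_{\Sigma(0,t)}((\CG_tY-Y)K)=0$. By \eqref{eq:coer} and the Lax--Milgram theorem, $\CG_t$ is well defined, and $\|\CG_t\|\le L:=\|K\|/\kappa(K)$. Uniqueness gives $\CG_s\CG_t=\CG_{\min(s,t)}$. By \eqref{eq:formula}, $W(t)-1=\CG_tY_0$ with $Y_0=K^{-1}-1$.

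Suppose that $t_0<\dots<t_N$, where $N=2^\ell$ and $\|V\|_{\CY([t_{k-1},t_k])}=\eta$ for each $k$. Put $d_k=W(t_k)-W(t_{k-1})$. By \eqref{eq:eta} and the bound on $W^{-1}$, we have $\|d_k\|_2\ge c>0$. Define
\[
y_k=(\CG_{t_k}-\CG_{t_{k-1}})^*d_k/\|d_k\|_2 .
\]
Then $\|y_k\|_2\le2L$. Also, $\CG_{t_j}^*y_k$ equals $y_k$ for $k\le j$ and $0$ for $k>j$.

Let $a$ and $b$ be the sums of the $y_k$ over two adjacent blocks of indices. Then $a=\CG_{t_j}^*(a-b)$ for a suitable $j$, so $\|a\|_2,\|b\|_2\le(L+1)\|a-b\|_2$. The parallelogram law gives
\[
\|a+b\|_2^2\le\big(4-(L+1)^{-2}\big)\max(\|a\|_2,\|b\|_2)^2 .
\]
Iterating $\ell$ times, we obtain $\|\sum_ky_k\|_2\le2LN^{1-\delta}$ for some $\delta=\delta(L)>0$. Hence
\[
cN\le\sum_k\|d_k\|_2=\Big\langle\sum_ky_k,Y_0\Big\rangle_{\FS^2}\le CN^{1-\delta}.
\]
This bounds $N$, and therefore $\|V\|_{\CY([0,\infty))}$.

\textbf{Step 2: The linearization.}
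The map $\varrho\mapsto2\beta D\Pi_+\varrho$ is an isomorphism from the real-valued elements of $\CZ$ onto $\CY_+$. So it suffices to invert $\CF_{[0,T]}'(V)$.

Split $[0,T]$ into intervals $J=[s,t]$ with $\|V\|_{\CY(J)}\le\eta'$. The density on $J$ does not depend on later values of the potential. Thus the derivative is block triangular, with bounded blocks. Its diagonal blocks are the operators $\CF_J'(V)$ of Lemma \ref{lem:exp}, with $G=G_s$. We have $\kappa(K_s)\ge c$, because $K_s=W(s)KW(s)^*$. By \eqref{eq:coer}, \eqref{eq:DF}, and \eqref{eq:Gs}, the diagonal blocks have uniformly bounded inverses if $\eta'=\eta'(R,\beta)$ is small. By Step 1, the number of intervals can be taken bounded. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:INLS}]
The symbol \eqref{eq:INLS} satisfies \eqref{eq:sym}, and it differs from $p_0=\beta(\xi+|\xi|)$ by a bounded function. By Lemma \ref{lem:thr}, $\kappa(K[\phi])>0$. By \eqref{eq:apriori}, there is $R$ such that every solution with datum $\phi$ satisfies
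\[
\|u(t)u(t)^*\|_\alpha\le R,\qquad \kappa(K[u(t)])\ge1/R
\]
throughout its lifespan. Lemma \ref{lem:unif} and Proposition \ref{prop:loc} therefore apply at time $0$ and at every later time, with the same existence time $T_0$. This gives global existence and uniqueness. Composing finitely many local solution maps gives (ii). Statement (iii) is \eqref{eq:apriori}.
\end{proof}

\end{document}
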